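\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[UHF and Jiang--Su models for group actions]{UHF and Jiang--Su models for group actions on the hyperfinite II$_1$ factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L55; Secondary 46L35, 46L40, 19K35}
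\keywords{Strongly outer action, nonamenable group, Jewett--Krieger theorem, UHF-algebra, Jiang--Su algebra, trace-kernel ideal}

\begin{abstract}
Let $\Lambda$ be a countable group, and let $D$ be a UHF-algebra or the Jiang--Su algebra. We prove that every outer action of $\Lambda$ on the hyperfinite II$_1$ factor $R$ leaves invariant a weakly dense copy of $D$. Thus every outer action on $R$ is conjugate to the weak extension of a strongly outer action on $D$. This is a noncommutative Jewett--Krieger theorem, and it requires neither amenability nor exactness of $\Lambda$. It supplies the general passage from actions on $R$ to actions on UHF-algebras whose absence was pointed out by Gardella and Lupini.

The proof modifies a representation on a corner of very small trace, outside of which it is close in norm to a finite-dimensional one. Outerness provides the room to do this equivariantly, and it cannot be dropped from the statement.
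\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of group actions on simple C*-algebras is modelled on what is known for the hyperfinite II$_1$ factor $R$. For $R$, the basic picture is a dichotomy. A countable amenable group has a single outer action on $R$ up to cocycle conjugacy \cite{Ocn}, while a nonamenable group has uncountably many \cite{BV}.

The C*-algebras closest to $R$ are the UHF-algebras and the Jiang--Su algebra $\cZ$ of \cite{JS}. Such an algebra $D$ has a unique trace, and its weak closure is $R$. An action $\theta$ on $D$ therefore has a \emph{weak extension} $\overline{\theta}$ to $R$, and $\theta$ is \emph{strongly outer} when $\overline\theta$ is outer. Gardella and Lupini \cite[Conjecture~A]{GL1} conjectured that the dichotomy persists for strongly outer actions of torsion-free groups on finite strongly self-absorbing C*-algebras. The amenable half, which was also conjectured by Szab\'o, has recently been proved by Gardella \cite{Gar}. On the other side, \cite{GL1} treats groups with an infinite relative property (T) subgroup, and \cite{GL2} produces uncountably many actions for groups containing $\mathbb{F}_2$.

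In both papers the actions are built by hand from Bernoulli shifts. As is stressed in the introduction of \cite{GL1}, no procedure was available for turning an action on $R$ into an action on a UHF-algebra, so the results of \cite{BV} could not be used. This leaves open a more basic question: which actions on $R$ come from $D$ at all? We show that all outer actions do.

\begin{thmintro}\label{thm:A}
Let $\Lambda$ be a countable group, let $\alpha\colon\Lambda\to\mathrm{Aut}(R)$ be an outer action, and let $D$ be a UHF-algebra or the Jiang--Su algebra. Then $R$ contains a weakly dense, $\alpha$-invariant C*-subalgebra isomorphic to $D$. Equivalently, there is a strongly outer action $\theta\colon\Lambda\to\mathrm{Aut}(D)$ whose weak extension is conjugate to $\alpha$.
\end{thmintro}

The commutative ancestor of this statement is the Jewett--Krieger theorem \cite{Jew,Kri}, which realizes an ergodic transformation as a minimal, uniquely ergodic homeomorphism. Weiss \cite{Wei} constructed minimal models for free actions of arbitrary countable groups. For amenable $\Lambda$, the version of Theorem~\ref{thm:A} with cocycle conjugacy in place of conjugacy follows from \cite{Ocn}, by using a Bernoulli shift. We do not know of an earlier proof of the statement for conjugacy, even for $\Lambda=\mathbb{Z}$.

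The noncommutative setting has a difficulty with no classical counterpart. Since $R$ is not exact, there is no apparent reason why a given action should preserve any weakly dense nuclear subalgebra. Indeed, for actions that are not outer there may be no simple unital one; see Proposition~\ref{prop:inner}.

By Theorem~\ref{thm:A}, every value taken by a conjugacy invariant of outer actions on $R$ is already taken by an action on $D$. Here are two instances.

\begin{corintro}\label{cor:B}
Let $D$ be a UHF-algebra or the Jiang--Su algebra, and let $\Lambda$ be a countable group.
\begin{enumerate}
\item If $\Lambda$ is not amenable, then it has uncountably many strongly outer actions on $D$ that are pairwise not cocycle conjugate, even in the weak closure.
\item If $\Lambda$ is infinite and has property (T), then every countable abelian group is the weak $1$-cohomology, in the sense of \cite[Theorem~C]{GL1}, of the weak extension of a strongly outer action of $\Lambda$ on $D$.
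\end{enumerate}
\end{corintro}

The proof of Theorem~\ref{thm:A} uses a single non-nuclear $\Lambda$-C*-algebra $B$, with an equivariant surjection $q\colon B\to R$ and with the $K$-theory of $D$. It is an infinite-dimensional dimension drop algebra, joining $R$ at one end to a nuclear algebra at the other. The main step, Proposition~\ref{prop:main}, is that $B$ has almost multiplicative, almost equivariant, \emph{nuclear} self-maps which barely move $q$ in the $2$-norm.

To find them, we observe that finitely many elements of $R$ are close in norm to a matrix subalgebra outside a projection of tiny trace. We cover this projection with an almost invariant, almost central positive element $h$, and we use $h$ as the parameter along which to travel to the nuclear end of $B$. Such an $h$ exists for every group, which is why amenability plays no role. Iterating gives a simple nuclear subalgebra of $R$, and the classification theorem identifies it with $D$.

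Several ideas are borrowed. The use of the trace-kernel ideal goes back to Matui--Sato \cite{MS}, Kirchberg--R{\o}rdam \cite{KR} and Schafhauser \cite{Sch}, and to Szab\'o \cite{Sza} in the equivariant case. Sliding along a homotopy by means of a quasicentral element is Voiculescu's device \cite{Voi}; see also \cite{BCW}. The relations in part~(3) of Lemma~\ref{lem:corner} are of the kind used by Kumjian \cite{Kum}. The limit is a generalized inductive limit as in \cite{BK}.

Throughout, $\Lambda$ is a countable group, $\alpha$ is an outer action of $\Lambda$ on $R$, and $\tau$ is the trace of $R$. UHF-algebras are infinite dimensional, and tensor products are minimal. We abbreviate ``completely positive'' to cp and ``unital completely positive'' to ucp. We write $\K(\cH)$ for the compact operators on $\cH$, $SA$ for $C_0(\mathbb{R})\otimes A$, and $\precsim$ for Cuntz subequivalence. For positive $x\in M_k(R)$, we let $d_\tau(x)$ be the (unnormalized) trace of its support projection.

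\section{Preliminary notions}

\subsection{Nuclear maps}

A cp map is \emph{nuclear} if it is a point-norm limit of cp maps that factor through matrix algebras. Nuclear maps are closed under sums and under composition with cp maps on either side. A cp map that factors through a nuclear C*-algebra is nuclear.

\begin{lemma}\label{lem:image}
If $\chi\colon \widetilde A\to A$ is a surjective nuclear $*$-homomorphism, then $A$ is nuclear.
\end{lemma}

\begin{proof}
Let $\sigma$ be a nondegenerate representation of $A$ on a Hilbert space $H$. Since $\chi$ is nuclear, the product of $\sigma\circ\chi$ with the inclusion of $\sigma(A)'$ is continuous on $\widetilde A\otimes\sigma(A)'$. An Arveson extension to $\widetilde A\otimes B(H)$ yields a conditional expectation of $B(H)$ onto $\sigma(A)'$. Hence $\sigma(A)''$ is injective for every $\sigma$, and $A$ is nuclear. (See \cite[Sections~3.6, 3.8 and 9.3]{BO}.)
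\end{proof}

\subsection{The trace-kernel ideal}

Fix a free ultrafilter $\omega$ on $\mathbb{N}$. Let $R_\omega$ be the \emph{norm} ultrapower of $R$, with the induced action $\alpha$. Let $J\subseteq R_\omega$ be the ideal of classes of sequences with $\lim_\omega\|x_n\|_2=0$. We also fix an increasing sequence of matrix subalgebras of $R$ with weakly dense union, and we denote by $\mathbb{E}_n$ the trace-preserving conditional expectations onto them.

Outerness is used only through the following form of Popa's local quantization principle.

\begin{lemma}\label{lem:quant}
For finite sets $F\subseteq R$ and $K\subseteq\Lambda$, and for $\eps>0$, there is a nonzero projection $f\in R$ such that
\[
\|fx\alpha_\gamma(f)-\delta_{\gamma,1}\tau(x)f\|\le\eps\qquad(x\in F,\ \gamma\in K).
\]
\end{lemma}

\begin{proof}
As $\alpha$ is outer, $R$ has trivial relative commutant in $R\rtimes\Lambda$. Let $\eps'>0$, and apply \cite[Appendix~A.1]{Pop} to the elements $xu_\gamma$. We get a nonzero projection $f_0\in R$ such that each
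\[
y_{x,\gamma}=f_0x\alpha_\gamma(f_0)-\delta_{\gamma,1}\tau(x)f_0
\]
has $2$-norm at most $\eps'\|f_0\|_2$. The spectral projection of $|y_{x,\gamma}^*|$ for $(\eps,\infty)$ lies under $f_0$ and has trace at most $(\eps'/\eps)^2\tau(f_0)$. Let $f$ be the complement in $f_0$ of the supremum of these projections. Then $f\neq0$ if $\eps'$ is small, and $\|fy_{x,\gamma}\alpha_\gamma(f)\|\le\eps$.
\end{proof}

\begin{lemma}\label{lem:corner}
Let $C\subseteq R$ be a separable, unital, invariant C*-subalgebra, let $U>0$ and let $N\in\mathbb{N}$. There exist a projection $p=(p_n)_n\in J$, a positive element $h\in J$ with $\|h\|\le U$, and elements $T_1,T_2,\ldots\in J$ with the following properties.
\begin{enumerate}
\item $\|(x-\mathbb{E}_n(x))(1-p_n)\|\to0$ for all $x\in C$.
\item $h$ is invariant and commutes with $C$. Moreover $hp=Up$, and the spectrum of $h$ contains $Ui/N$ for $0<i<N$.
\item For all $x\in C$, $\gamma\in\Lambda$ and $l,m\in\mathbb{N}$,
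\[
hxT_m=0\qquad\text{and}\qquad T_l^*x\alpha_\gamma(T_m)h=\delta_{l,m}\delta_{\gamma,1}\tau(x)h.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(x_i)_i$ be dense in $C$. Let $p_n$ be the supremum, over $i\le m_n$, of the spectral projections of $|x_i-\mathbb{E}_n(x_i)|$ for $(1/m_n,\infty)$. If $m_n\to\infty$ slowly enough, then $\tau(p_n)\to0$, and (1) holds.

We claim that for each projection $r\in J$ there are an invariant positive contraction $g\in J\cap C'$ and a projection $r'\in J$ with $gr=r$ and $r'g=g$. Let $S$ be the separable C*-algebra generated by $C$ and the translates of $r$. The ideal $S\cap J$ has an approximate unit which is quasicentral and asymptotically invariant \cite[Lemma~1.4]{Kas}. A diagonal argument gives an invariant positive contraction $g_0\in J\cap C'$ with $g_0r=r$. Take $g=(2g_0-1)_+$. For $r'$, take the spectral projections for $[1/2,1]$ of a sequence of positive contractions representing $g_0$. This proves the claim.

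Put $r_0=p$. Given $r_{i-1}$, let $h_i$ and $r_i'$ be provided by the claim. Choose a nonzero projection $s_i\in J$ orthogonal to $r_i'$, and put $r_i=r_i'+s_i$. Then $h_ls_i=0$ for $l\le i$, and $h_ls_i=s_i$ for $l>i$. Hence $h=\frac UN(h_1+\dots+h_N)$ satisfies (2), and $r=r_N$ satisfies $rh=h$.

For (3) it suffices to find partial isometries $T_m$ with $rxT_m=0$ and $T_l^*x\alpha_\gamma(T_m)=\delta_{l,m}\delta_{\gamma,1}\tau(x)r$. By a diagonal argument, we need only do this up to $\eps$, for $x$ and $\gamma$ in finite sets $F$ and $K$, and for $l,m\le M$. Let $f$ be as in Lemma~\ref{lem:quant}, and represent $r$ by projections $r^{(n)}$. For $\omega$-almost all $n$ we have $(|F|+M)\tau(r^{(n)})\le\tau(f)$. Then $f$ dominates $M$ orthogonal projections that are equivalent to $r^{(n)}$ and are orthogonal to the ranges of $x^*r^{(n)}$ for all $x\in F$. Partial isometries from $r^{(n)}$ onto these projections are as required.
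\end{proof}

\section{The building block}\label{sec:block}

Fix a subgroup $\Gamma\subseteq\mathbb{Q}$ containing $1$; later it will be $K_0(D)$. Let $D_\Gamma$ be the UHF-algebra or matrix algebra with $(K_0(D_\Gamma),[1])\cong(\Gamma,1)$. Set $\cL=\ell^2(\Lambda)\otimes\ell^2(\mathbb{N})$, with the left regular representation on the first factor.

\subsection{The nuclear end}

A reader interested only in $\cZ$ may skip the next proof. When $\Gamma=\mathbb{Z}$, one takes $C_\Gamma=\mathbb{C}$ and $X_0=\K(\cL)$.

\begin{proposition}\label{prop:end}
There are a separable, unital, invariant C*-subalgebra $C_\Gamma\subseteq R$ and a separable invariant C*-algebra $Y_0$ with
\[
C_0([0,\infty),\K(\cL)\otimes C_\Gamma)\subseteq Y_0\subseteq C_b([0,\infty),\K(\cL)\otimes C_\Gamma),
\]
such that $X_0=Y_0/C_0([0,\infty),\K(\cL)\otimes C_\Gamma)$ has the following properties.
\begin{enumerate}
\item $X_0$ is nuclear, and it contains the constant functions $\K(\cL)\otimes1$ as an ideal.
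\item Forgetting the action, $X_0$ is $KK$-equivalent to $D_\Gamma$, with a rank one projection corresponding to $[1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $K_0(R)=\mathbb{R}$ and $K_1(R)=0$, we can choose $C_\Gamma$ so that $K_*(C_\Gamma)$ is a rational vector space. Let $M$ be the mapping cone of $\mathbb{C}\to D_\Gamma$, with the trivial action, and let $\mathrm{ev}\colon M\to\mathbb{C}$ be the canonical map. The group $K_*(M)$ is torsion, so $KK_*(M,C_\Gamma)=0$ by the UCT.

By cellular approximation \cite{MN,Mey}, there are an object $\mathsf P$ in the localizing subcategory of $KK^\Lambda$ generated by $C_0(\Lambda)$ and a class $d\in KK^\Lambda(\mathsf P,\mathbb{C})$ inducing an isomorphism on $K$-theory. Forgetting the action, $\mathsf P$ satisfies the UCT, so $d$ is a $KK$-equivalence. We may take $\mathsf P$ to be nuclear. Indeed, cones in $KK^\Lambda$ can be realized by extensions \cite{Tho}, so the objects equivalent to nuclear ones form a localizing subcategory. Since
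\[
KK^\Lambda_*(C_0(\Lambda)\otimes M,C_\Gamma)\cong KK_*(M,C_\Gamma)=0,
\]
we also have $KK^\Lambda(\mathsf P\otimes M,C_\Gamma)=0$.

Put $Q=S^2(\mathsf P\otimes M)\otimes\K(\cL)$. We pass to equivariant $E$-theory \cite{GHT} and use Bott periodicity. The class $d\otimes\mathrm{ev}$ is represented by an equivariant asymptotic morphism $\eta_t\colon Q\to\K(\cL)$, and $\eta\otimes1\colon Q\to\K(\cL)\otimes C_\Gamma$ is equivariantly null-homotopic.

We may assume that $\|\eta_t(y)\|\to\|y\|$ for all $y\in Q$. To see this, write $Q=C_0((0,1))\otimes Q'$, and let $\sigma$ be a faithful covariant representation of $Q'$ on $\cL$. Using a quasicentral approximate unit, choose a continuous path $k_t$ of positive compact contractions on $\cL\otimes\ell^2$ which asymptotically commutes with $\sigma(Q')\otimes1$ and with $\Lambda$. We can arrange that $k_t$ converges strongly to $1\otimes\mathrm{diag}(c_i)$, where $(c_i)_i$ is dense in $[0,1]$. Then $\lambda\otimes y'\mapsto\lambda(k_t)(\sigma(y')\otimes1)$ is an asymptotically isometric equivariant asymptotic morphism. It extends to the cone over $Q'$, so it is null-homotopic, and we add it to $\eta$.

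Let $\widetilde\eta_t\colon Q\to C([0,1],\K(\cL)\otimes C_\Gamma)$ be a homotopy, chosen to be equicontinuous, with $\widetilde\eta_t(y)(0)=\eta_t(y)\otimes1$ and $\widetilde\eta_t(y)(1)=0$. For a sequence $t_n\nearrow\infty$ and for $t\geq0$, put
\[
\Delta_n(y)(t)=\widetilde\eta_{t_n}(y)\big(\min\{1,(t_n-t)_+\}\big)\quad(n\ge1),\qquad \Delta_n(y)=0\quad(n\le0).
\]
Thus $\Delta_n(y)(t)$ equals $\eta_{t_n}(y)\otimes1$ if $t_n\le t$, and it vanishes if $t_n\geq t+1$. Let the steps $t_{n+1}-t_n$ be so small that $\|\Delta_{n+1}(y)-\Delta_n(y)\|_\infty\to0$ for every $y\in Q$.

Work on $\ell^2(\mathbb{Z})\otimes\cL\cong\cL$. Let $v$ be the bilateral shift, and let $\Delta(y)=\mathrm{diag}(\Delta_n(y))_{n\in\mathbb{Z}}$. Both idealize
\[
\mathfrak K=C_0([0,\infty),\K(\cL)\otimes C_\Gamma)+\K(\cL)\otimes1.
\]
Modulo $\mathfrak K$, the map $\Delta$ is an equivariant $*$-homomorphism commuting with $v$. Indeed, each defect is a diagonal or weighted shift whose $n$-th entry tends to zero uniformly in $t$, and each entry is a constant in $\K(\cL)\otimes1$ for large $t$. Let $Y_0$ be generated by $\mathfrak K$ and the elements $\lambda(v)\Delta(y)$, for $\lambda\in C_0(\mathbb{T}\setminus\{1\})$ and $y\in Q$.

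Consider the associated map into the Calkin algebra,
\[
C(\mathbb{T})\otimes Q\ni\lambda\otimes y\longmapsto\lambda(v)\,\mathrm{diag}(\eta_{t_n}(y))_{n\ge1}.
\]
It is injective on $Q$, and its kernel is invariant under rotations of $\mathbb{T}$. Hence it is injective, and we obtain an extension
\[
0\to\K(\cL)\to X_0\to SQ\to0.
\]
This gives (1). The extension is the one associated with $\eta$ in \cite{MT}, and its boundary class $S^2Q\to\K(\cL)$ is $\pm[\eta]$ under Bott periodicity. Forgetting the action, $X_0$ is therefore a cone of $\mathrm{ev}\colon M\to\mathbb{C}$, which gives (2).
\end{proof}

\subsection{Definition and first properties}

Set
\[
\cH=\mathbb{C}\xi_0\oplus(L^2(R)\otimes\cL),
\]
with $\Lambda$ fixing $\xi_0$ and acting diagonally on the second summand. Let $e$ be the projection onto $\mathbb{C}\xi_0$. For $x\in R$, put $\pi(x)=0\oplus(x\otimes1)$. Operators on $\cH$ are also regarded as multipliers of $\K(\cH)\otimes R$, and as constant functions on $[0,\infty)$. Define the invariant C*-algebra
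\[
Y=C_0([0,\infty),\K(\cH)\otimes R)+\K(\cH)\otimes1+\K(L^2(R))\otimes Y_0,
\]
and let $X$ be its quotient by the first summand. Then $X$ contains $\K(L^2(R))\otimes X_0$ as a full corner, so it is nuclear. The algebra $\pi(R)$ multiplies $Y$.

A \emph{cut-off} is an operator $k=e+k_1\otimes1_{\cL}$, where $k_1$ is a positive contraction of finite rank on $L^2(R)$. Cut-offs lie in the nuclear C*-algebra
\[
\cN=\K(\cH)+\K(L^2(R))\otimes1_{\cL}.
\]
They act as an approximate unit on $Y$, and this approximate unit can be chosen quasicentral with respect to $\pi(R)$.

\begin{definition}
Let $B$ be the unital C*-algebra of functions on $[0,\infty)$ of the form
\[
b=\pi(x)+f,\qquad\text{with } x\in R,\ f\in Y\ \text{and}\ f(0)=e\otimes x.
\]
It carries the diagonal action $\beta$ of $\Lambda$. We write $q\colon B\to R$ for the equivariant $*$-homomorphism $q(b)=x$, and $I=\{f\in Y\colon f(0)=0\}$ for its kernel.
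\end{definition}

The map $q$ has the ucp section
\[
\varsigma(x)(t)=\pi(x)+e\otimes\big((1-t)_+x+\min\{t,1\}\tau(x)1\big).
\]
Call $C\subseteq R$ \emph{admissible} if it is a separable, unital, simple, weakly dense, invariant C*-subalgebra containing $C_\Gamma$. Every separable subset of $R$ lies in an admissible subalgebra. Let $B_C\subseteq B$ be the separable subalgebra of those $b$ for which $x\in C$ and $f$ takes values in $\K(\cH)\otimes C$. Every finite subset of $B$ lies in some $B_C$.

\begin{lemma}\label{lem:E}
If $C$ is admissible then, forgetting the action, $B_C$ is $E$-equivalent to $D_\Gamma$, with $[1]$ corresponding to $[1]$.
\end{lemma}

\begin{proof}
Passing to germs at infinity gives an extension
\[
0\to C_0((0,\infty),\K(\cH)\otimes C)\to B_C\to X+\pi(C)\to0.
\]
By split exactness, $X+\pi(C)$ is $E$-equivalent to $X\oplus C$. The preimage of $\pi(C)$ contains the cone
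\[
\{\pi(g(0))+e\otimes g\colon g\in C_0([0,\infty),C)\},
\]
which surjects onto $\pi(C)$ and meets the ideal in a full corner. So the boundary class of the extension is invertible on the summand $C$. It follows that the composite $B_C\to X\oplus C\to X$ is an $E$-equivalence. It sends $[1]$ to $[e]$, and Proposition~\ref{prop:end} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $a,b\in M_k(B)$ be positive. If $d_\tau(q(a))<d_\tau(q(b))$, then $a\precsim b$. In particular, every positive element of $B\setminus I$ is full.
\end{lemma}

\begin{proof}
We first show that $i\precsim c$ whenever $i\in M_k(I)$ and $c\in M_k(B)$ are positive and $q(c)\ne0$. Passing to a diagonal entry, assume that $c=\pi(x)+f\in B$ with $\|x\|=1$. The algebras $B(L^2(R))\otimes1$ and $\K(\cH)$ multiply $I$, so $i$ is Cuntz equivalent to an element of $(1-e)I(1-e)$. By approximation, we may assume that this element, still called $i$, is supported under $P_1\otimes1$ for a finite rank projection $P_1$ on $L^2(R)$.

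The spectral subspace of $x$ for $(1/2,1]$ is infinite dimensional, and cut-offs approximately support $f$. Hence there is a partial isometry $w$ on $L^2(R)$ with $w^*w=P_1$, $w^*xw\ge\frac12P_1$ and $\|f(w\otimes1)\|<\frac14$. Then $r=(w\otimes1)i^{1/2}$ belongs to $I$ and satisfies $r^*cr\ge\frac14i$, as desired.

Now the hereditary subalgebra of $q(b)$ contains orthogonal projections $p_1$ and $p_2\neq0$ with $d_\tau(q(a))\le d_\tau(p_1)$. Lift them to orthogonal positive elements $b_1,b_2$ of the hereditary subalgebra of $b$. Since $q(a)\precsim q(b_1)$, for every $\eps>0$ there is a positive $i\in M_k(I)$ with $(a-\eps)_+\precsim b_1\oplus i$. As $i\precsim b_2$, we get $(a-\eps)_+\precsim b_1+b_2\precsim b$.

For the last assertion, compare $1$ with a direct sum of sufficiently many copies of the given element.
\end{proof}

\section{Nuclear approximate endomorphisms}

We begin by recording in what sense $B$ is nuclear near infinity. Put $\widehat Y=Y+\cN\otimes1$.

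\begin{lemma}\label{lem:tail}
Let $F\subseteq B$ be finite and let $\eps>0$. There is $U>0$ with the following property. For every cut-off $P$ which is a projection, there is a nuclear cp map $\theta\colon B\to\widehat Y$ such that
\[
\|\theta(b)(t)-Pb(t)P\|<\eps\qquad(b\in F,\ t\ge U).
\]
\end{lemma}

\begin{proof}
Choose a cut-off $k$ such that each $b\in F$ is within $\eps/2$ of
\[
k^{1/2}bk^{1/2}+(1-k)^{1/2}\pi(q(b))(1-k)^{1/2}.
\]
The first term lies in $\widehat Y$. The quotient of $\widehat Y$ by $C_0([0,\infty),\K(\cH)\otimes R)$ is separable and nuclear, so the Choi--Effros theorem gives a cp section. Hence there is a nuclear cp map $\theta_0\colon B\to\widehat Y$ such that $\theta_0(b)-k^{1/2}bk^{1/2}$ vanishes at infinity for all $b$. Choose $U$ so that these differences are smaller than $\eps/2$ on $[U,\infty)$ for $b\in F$. Then
\[
\theta(b)=P\theta_0(b)P+P(1-k)^{1/2}\pi(q(b))(1-k)^{1/2}P
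\]
is as required, because the second term takes values in a finite-dimensional C*-algebra.
\end{proof}

Here is the main result of this section.

\begin{proposition}\label{prop:main}
Let $F\subseteq B$ and $K\subseteq\Lambda$ be finite, and let $\eps>0$. There is a nuclear ucp map $\rho\colon B\to B$ of finite rank such that, for all $a,b\in F$ and $\gamma\in K$:
\begin{enumerate}
\item $\|\rho(ab)-\rho(a)\rho(b)\|<\eps$;
\item $\|\rho(\beta_\gamma(b))-\beta_\gamma(\rho(b))\|<\eps$;
\item $\|q(\rho(b))-q(b)\|_2<\eps$;
\item $\|q(\rho(b))\|>\|b\|-\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $F$ consists of contractions. It is enough to obtain the estimates with $O(\eps)$ in place of $\eps$, the implied constants being universal. Let $F'$ consist of $1$, the elements of $F$, their pairwise products, and their translates by $K$. Choose an admissible $C$ with $F'\subseteq B_C$. Choose $U\ge2$ as in Lemma~\ref{lem:tail} for $(F',\eps)$. Enlarging $U$, choose $N$ such that
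\begin{equation}\label{eq:net}
\max_{0<i<N}\|b(Ui/N)\|>\|b\|-\eps\qquad(b\in F').
\end{equation}
Let $p$, $h$ and $T_m$ be given by Lemma~\ref{lem:corner}. Throughout the proof, $b=\pi(x)+f$ denotes an element of $B_C$.

\medskip\noindent\emph{Step 1: a path of equivariant homomorphisms.}
Let $C_h\subseteq J$ be the closed span of the elements $\lambda(h)y$, for $\lambda\in C_0((0,U])$ and $y\in C$. Since $C$ is simple,
\[
C_h\cong C_0(\mathrm{sp}(h)\setminus\{0\})\otimes C.
\]
As $h$ commutes with $C$, we can form $b(h)=\pi(x)+f(h)$, a multiplier of $\K(\cH)\otimes R_\omega$. Note that $b(h)-b(0)\in\K(\cH)\otimes C_h$.

For $\xi=y\otimes\delta_\gamma\otimes\delta_m\in L^2(R)\otimes\cL$ with $y\in C$, put $T(\xi)=y\alpha_\gamma(T_m)$, and extend linearly to the dense span of these vectors. By part~(3) of Lemma~\ref{lem:corner} and invariance of $h$, for $c\in C_h$ we have
\[
c^*T(\xi)=0,\qquad T(\xi)^*T(\xi')c=\langle\xi,\xi'\rangle c.
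\]
Moreover, $xT(\xi)=T(\pi(x)\xi)$, and $T$ is equivariant. For $u\in[0,1]$, the formulas
\[
W_u(\xi_0\otimes c)=\xi_0\otimes c,\qquad
W_u(\xi\otimes c)=\sqrt{1-u}\;\xi_0\otimes T(\xi)c+\sqrt u\;\xi\otimes c
\]
therefore define a map of Hilbert modules $W_u\colon\cH\otimes C_h\to\cH\otimes R_\omega$ which preserves inner products. It is equivariant, and it intertwines the left actions of $b(0)=e\otimes x+\pi(x)$. Thus $\Phi_u(z)=W_uzW_u^*$ is an injective equivariant $*$-homomorphism
\[
\Phi_u\colon\K(\cH)\otimes C_h\to\K(\cH)\otimes J,
\]
and $b(0)\Phi_u(z)=\Phi_u(b(0)z)$.

Let $r(u)=\min\{2(u-1),u\}$ for $u\ge1$, and define
\[
\psi_u(b)=\begin{cases}
b(0)+\Phi_u\big(b(h)-b(0)\big)&\text{if }0\le u\le1,\\
b\big(\max\{h,r(u)\}\big)&\text{if }u\ge1.
\end{cases}
\]
Each $\psi_u$ is a unital equivariant $*$-homomorphism on $B_C$. The two formulas agree at $u=1$, since $\Phi_1$ is the inclusion. The function
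\[
g_b(u)=\psi_u(b)-\pi(x)\in\K(\cH)\otimes R_\omega
\]
is continuous, and it equals $f(u)$ for $u\ge U$.

The range of $\Phi_0$ lies in $e\otimes J$. So $g_b(0)=e\otimes\varphi(b)$ for a unital equivariant $*$-homomorphism $\varphi\colon B_C\to R_\omega$ with $\varphi(b)-x\in J$. We have $(e\otimes\varphi(b))\Phi_0(z)=\Phi_0(b(h)z)$ for all $z$, and hence $\|\varphi(b)\|\ge\|b(t)\|$ for every nonzero $t\in\mathrm{sp}(h)$. By \eqref{eq:net},
\begin{equation}\label{eq:norm}
\|\varphi(b)\|>\|b\|-\eps\qquad(b\in F').
\end{equation}

\medskip\noindent\emph{Step 2: approximate endomorphisms of $B$.}
Represent $\varphi(b)$ by a bounded sequence $\varphi_n(b)\in R$. Represent $g_b|_{[0,U]}\in C([0,U],\K(\cH))\otimes R_\omega$ by a bounded sequence $g_{b,n}$ in $C([0,U],\K(\cH))\otimes R$. After a correction that tends to zero along $\omega$, we may assume that $g_{b,n}(0)=e\otimes\varphi_n(b)$ and $g_{b,n}(U)=f(U)$. Extend $g_{b,n}$ by $f$ on $[U,\infty)$, and set
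\[
\chi_n(b)=\pi(\varphi_n(b))+g_{b,n}\in B.
\]
Then $q(\chi_n(b))=\varphi_n(b)$, which converges to $x$ in the $2$-norm along $\omega$. Consequently,
\begin{equation}\label{eq:strong}
\lim_\omega\|\pi(\varphi_n(b)-x)k\|=\lim_\omega\|k\pi(\varphi_n(b)-x)\|=0
\quad\text{for every cut-off }k.
\end{equation}
For $b'\in B_C$, the function $g_{b'}$ is approximately supported by a cut-off, uniformly on $[0,\infty)$. So, along $\omega$, the elements $\pi(\varphi_n(b))$ and $\pi(x)$ act on $g_{b',n}$ in the same way. Since $\varphi$ and all $\psi_u$ are equivariant homomorphisms, it follows that
\[
\lim_\omega\|\chi_n(bb')-\chi_n(b)\chi_n(b')\|=0,\qquad
\lim_\omega\|\chi_n(\beta_\gamma(b))-\beta_\gamma(\chi_n(b))\|=0.
\]
Also $\chi_n(1)\to1$. Together with \eqref{eq:norm}, this shows that $\chi_n$ satisfies (1)--(4) for $\omega$-almost all $n$.

It remains to show that, for $\omega$-almost all $n$, there is a nuclear cp map $B\to B$ within $O(\eps)$ of $\chi_n$ on $F'$. Given such a map, we approximate it by one that factors through a matrix algebra, and we conjugate by the inverse square root of its value at $1$. The result is the desired $\rho$.

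\medskip\noindent\emph{Step 3: the fibers are approximately nuclear.}
Fix $u\ge0$ and a cut-off $P$ which is a projection. We claim that on $F'$, the map $b\mapsto P\psi_u(b)P$ is within $2\eps$ of a finite sum
\begin{equation}\label{eq:tame}
\sum_jV_j^*\theta_j(b)V_j,
\end{equation}
where $V_j\in\cN\otimes R_\omega$, the maps $\theta_j\colon B\to\cN\otimes R$ are cp, and for each $j$ one of the following holds:
\begin{itemize}
\item[(a)] $\theta_j$ is nuclear; or
\item[(b)] $\theta_j(B_C)\subseteq\cN\otimes C$ and $(1\otimes p)V_j=0$.
\end{itemize}

Choose a fine partition of unity $\lambda_1,\dots,\lambda_m$ on $[0,U]$, and points $t_j$ in the supports of the $\lambda_j$. We arrange that $t_m=U$ and that $\lambda_j(U)=0$ for $j<m$. Then $p\lambda_j(h)=0$ for $j<m$.

If $u\ge1$, then $P\psi_u(b)P$ is as close as we wish to the sum \eqref{eq:tame} with
\[
V_j=P\otimes\lambda_j(h)^{1/2},\qquad\theta_j(b)=Pb(\max\{t_j,r(u)\})P.
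\]
The terms with $j<m$ satisfy (b). By Lemma~\ref{lem:tail}, we may replace $\theta_m$ with a nuclear map at a cost of $\eps$.

Now let $u\le1$. The algebra $\K(\cH)\otimes C_h$ has an approximate unit, quasicentral for the elements $b(h)$, of the form $a=\kappa\otimes\lambda(h)$. Here $\lambda\in C_0((0,U])$ is a positive contraction with $\lambda(U)=1$. Also $\kappa=e+\kappa_1\otimes\kappa_2$, where $\kappa_1$ and $\kappa_2$ are positive contractions of finite rank. For a suitable $a$, and for $b\in F'$, the element $\psi_u(b)$ is as close as we wish to
\begin{equation}\label{eq:split}
\Phi_u\big(a^{1/2}b(h)a^{1/2}\big)+(1-\Phi_u(a))^{1/2}\,b(0)\,(1-\Phi_u(a))^{1/2}.
\end{equation}
Let $P_\kappa$ be the range projection of $\kappa$. The compression by $P$ of the first term is as close as we wish to the sum \eqref{eq:tame} with
\[
V_j=\big(P_\kappa\otimes(\lambda\lambda_j)^{1/2}(h)\big)W_u^*P,\qquad
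\theta_j(b)=\kappa^{1/2}b(t_j)\kappa^{1/2}.
\]
Here $V_j$ is the adjoint of $PW_u(P_\kappa\otimes(\lambda\lambda_j)^{1/2}(h))\in\K(\cH)\otimes R_\omega$. Again, the terms with $j<m$ satisfy (b), and $\theta_m$ can be replaced with a nuclear map at a cost of $\eps$.

For the second term of \eqref{eq:split}, put $V=(1-\Phi_u(a))^{1/2}P$. Choose a cut-off $P'$ which is a projection and dominates $P$ and $P_\kappa$, so that $P'V=V$. Then
\[
V^*b(0)V=(eV)^*(e\otimes x)(eV)+V^*\big(P'\pi(x)P'\big)V.
\]
The last summand satisfies (a). Since $1\ge\Phi_u(a)\ge e\otimes\lambda(h)\ge e\otimes p$, we have $(e\otimes p)V=0$. So the first summand satisfies (b), and the claim is proved.

Represent each $V_j$ by a bounded sequence in $\cN\otimes R$. In case (b), part~(1) of Lemma~\ref{lem:corner} shows that replacing $\theta_j$ with the nuclear map $(\mathrm{id}\otimes\mathbb{E}_n)\circ\theta_j$ changes the $j$-th term by a null sequence along $\omega$. We conclude:
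\begin{itemize}
\item[$(*)$] For $\omega$-almost all $n$, the map $b\mapsto P\big(\pi(x)+g_{b,n}(u)\big)P$ is within $3\eps$ on $F'$ of a nuclear cp map $B\to\cN\otimes R$.
\end{itemize}
Taking $u=0$ and $P=e$, we see that $\varphi_n$ is within $3\eps$ on $F'$ of a nuclear cp map $B\to R$.

\medskip\noindent\emph{Step 4: assembling the fibers.}
Choose a cut-off $k$ which almost commutes with $\pi(x)$ and almost supports $g_b$, for all $b\in F'$. By \eqref{eq:strong}, for $\omega$-almost all $n$ the element $\chi_n(b)$ is within $\eps$ of
\[
k^{1/2}\big(\pi(x)+g_{b,n}\big)k^{1/2}+(1-k)^{1/2}\pi(\varphi_n(b))(1-k)^{1/2}.
\]
The second term is a cp map applied to $\varphi_n(b)$.

For the first term, take a partition of unity $\mu_1,\dots,\mu_L,\mu_\infty$ on $[0,\infty)$. Here $\mu_\infty$ is supported in $[U,\infty)$, and each $\mu_l$ is supported near a point $u_l\in[0,U+1]$. If the partition is fine enough then, for $\omega$-almost all $n$, the first term is within $\eps$ of
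\[
\sum_{l=1}^L\mu_l\,k^{1/2}\big(\pi(x)+g_{b,n}(u_l)\big)k^{1/2}+\mu_\infty\,k^{1/2}b\,k^{1/2}.
\]
Apply $(*)$ to the first $L$ summands and Lemma~\ref{lem:tail} to the last, with $P$ the range projection of $k$. The algebras $\pi(R)$, $\widehat Y$ and $C_0([0,\infty),\cN\otimes R)$ all multiply $I$. We find that $\chi_n$, regarded as a map into the multiplier algebra $M(I)$, is within $O(\eps)$ on $F'$ of a nuclear cp map.

Fix such an $n$. Since $\chi_n(b)-\varsigma(\varphi_n(b))\in I$, a quasicentral approximate unit of $I$ provides a positive contraction $i\in I$ such that $\chi_n(b)$ is within $\eps$ of
\[
i^{1/2}\chi_n(b)i^{1/2}+(1-i)^{1/2}\varsigma(\varphi_n(b))(1-i)^{1/2}
\]
for all $b\in F'$. Compression by $i^{1/2}$ maps $M(I)$ into $B$. Both terms are therefore within $O(\eps)$ on $F'$ of nuclear cp maps $B\to B$, and the proof is complete.
\end{proof}

\section{Construction of the models}

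\subsection{Softenings}

The algebra $B$ is not nuclear, and the maps of Proposition~\ref{prop:main} are not homomorphisms. We will use shape theory \cite{Bla} to keep track of the UCT. Write $\Sigma A=SA\otimes\K(\ell^2)$.

A \emph{softening} of a C*-algebra $A$ consists of a finite tuple $z$ of contractions in $A$, a finite set $\mathcal P$ of rational $*$-polynomials without constant term, and a number $\delta>0$. We identify it with the universal C*-algebra generated by a tuple $\mathsf x$ of contractions subject to the relations
\[
\|\mathsf p(\mathsf x)\|\le\|\mathsf p(z)\|+\delta\qquad(\mathsf p\in\mathcal P).
\]
This algebra maps to $A$ by $\mathsf x\mapsto z$. A \emph{refinement} is obtained by enlarging $z$ and $\mathcal P$ and strictly decreasing $\delta$. The canonical map to a refinement is semiprojective, because contractions lift and the relations become strictly tighter. If $A$ is separable, then any softening is the first term of a sequence of refinements with inductive limit $A$. Such a sequence is a shape system for $A$.

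We use Dadarlat's theorem \cite{Dad}: two separable C*-algebras are shape equivalent if and only if they are isomorphic in the asymptotic homotopy category.

\begin{lemma}\label{lem:soft}
Let $C$ be admissible. Every softening $S$ of $\Sigma B_C$ has a refinement $S'$ such that the map $S\to S'$ is homotopic to one that factors through $SM_l=C_0(\mathbb{R})\otimes M_l$ for some $l$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:E} and Dadarlat's theorem, $\Sigma B_C$ is shape equivalent to $\Sigma D_\Gamma$. The latter is an inductive limit of algebras $SM_l$, which are semiprojective \cite{Lor}. Any two shape systems for shape equivalent algebras are intertwined up to homotopy \cite[Section~4]{Bla}. Apply this to a sequence of refinements of $S$.
\end{proof}

\subsection{The recursion}

We will choose maps $\rho_1,\rho_2,\ldots$ as in Proposition~\ref{prop:main}, with tolerances $\eps_n$ satisfying $\eps_{n+1}\le\eps_n/2$. Put $V_1=\mathbb{C}1$ and $V_{n+1}=\rho_n(B)$; these are finite-dimensional operator systems. An element $b\in M_k(B)$ considered at stage $m$ has the successive images $b_n=\rho_{n-1}\circ\dots\circ\rho_m(b)$. They define a ucp map
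\[
\nu_m\colon B\to\ell^\infty(B)/c_0(B),\qquad\nu_m(b)=[(b_n)_n].
\]
Fix a sequence $(x_i)_i$ which is dense in the unit ball of $R$ for the $2$-norm, and enumerate $\Lambda$. Our first requirement is the following.

\begin{itemize}
\item[(R1)] The map $\rho_n$ satisfies the conclusions of Proposition~\ref{prop:main}, with tolerance $\eps_n$, for the first $n$ elements of $\Lambda$ and for the compact set consisting of the unit ball of $V_n$ and $\varsigma(x_1),\dots,\varsigma(x_n)$.
\end{itemize}

By a telescoping sum, (R1) implies that $\nu_{n+1}$ is $\eps_n$-multiplicative on the unit ball of $V_{n+1}$. Hence, at stage $n$, we can make $\nu_n$ as nearly multiplicative as we wish on any finite set known at that stage. In particular, any approximate relation among finitely many elements of $B$ can be transferred by $\nu_n$ with arbitrarily small additional error.

Once $V_m$ is known, fix a countable dense subset of the positive cone of each $M_k(V_m)$. Call its members \emph{test elements}, and write $\widehat a=\nu_m(a)$ for them. There are countably many triples $(a,b,\delta)$, where $a$ and $b$ are test elements and $\delta>0$ is rational. We consider finitely many triples at each stage, in such a way that each triple is considered at all large stages. By transferring witnesses, we arrange the following.

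\begin{itemize}
\item[(R2)] Let $(a,b,\delta)$ be considered at stage $n$. If $(a_n-\delta)_+\precsim(b_n-\delta)_+$, then there is a matrix $r$ over $\nu_n(B)$ with
\[
\|r^*(\widehat b-\delta)_+r-(\widehat a-\delta)_+\|<1/n.
\]
If $(b_n-\delta)_+$ is a full element of $B$, then there are finitely many $r_i\in\nu_n(B)$ with
\[
\Big\|\sum_ir_i^*(\widehat b-\delta)_+r_i-1\Big\|<1.
\]
\end{itemize}

We also choose softenings $S_n$ of $\Sigma B$, with tuples $z^{(n)}$. Identify $C_0(\mathbb{R})$ with $C_0(\mathbb{T}\setminus\{1\})$, and let $w$ be the standard unitary generator of $C(\mathbb{T})$. The tuple of $S_1$ is the single element $\frac12(w-1)\otimes1_B\otimes e_{11}$. Its relations are chosen so that $1+2\mathsf x$ is invertible in the unitization of $S_1$. This defines a class $\epsilon\in K_1(S_1)$, which maps to $[1]\in K_0(B)\cong K_1(\Sigma B)$. Given $S_n$, we choose an admissible $C$ with $z^{(n)}$ in $\Sigma B_C$, and we proceed as follows.

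\begin{itemize}
\item[(R3)] Choose a refinement $S_n'=(z',\mathcal P',\delta')$ in $\Sigma B_C$ such that $S_n\to S_n'$ factors up to homotopy through some $N_n=SM_{l_n}$. Choose it so that the image of $\epsilon$ in $K_1(S_n')$ is divisible by every $d\le n$ with $1/d\in\Gamma$. Then require that
\[
\|\mathsf p(\Sigma\rho_n(z'))\|\le\|\mathsf p(z')\|+\delta'/2\qquad(\mathsf p\in\mathcal P'),
\]
and put $S_{n+1}=(\Sigma\rho_n(z'),\mathcal P',\delta'/3)$.
\end{itemize}

The refinement exists by Lemma~\ref{lem:soft}, Lemma~\ref{lem:E} and continuity of $K$-theory. The inequality holds as soon as $\rho_n$ is sufficiently multiplicative. It gives a canonical semiprojective map $S_n'\to S_{n+1}$.

When refining, we also add finitely many generators and polynomials according to a fixed schedule. Eventually, the tuples should contain the images of each member of a dense sequence in the unit ball of $C_0(\mathbb{R})\otimes V_m\otimes\K(\ell^2)$, for every $m$. Every rational polynomial in the generators should eventually occur as well.

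This completes the recursion. We let $A$ be the closure of the increasing union $\bigcup_n\nu_n(B)$.

\subsection{Properties of the limit}

\begin{proposition}\label{prop:limit}
The space $A$ is a separable, unital, nuclear C*-algebra, invariant under the diagonal action of $\Lambda$. There is a unital equivariant $*$-homomorphism $q_\infty\colon A\to R$ with weakly dense range, given by
\[
q_\infty([(a_n)_n])=\|\cdot\|_2\text{-}\lim_nq(a_n).
\]
\end{proposition}

\begin{proof}
Let $a,b\in V_m$ be contractions. By (R1), $\nu_m(a)\nu_m(b)$ is within $2\eps_n$ of $\nu_n(a_nb_n)$ for $n\geq m$. Similarly, $\beta_\gamma(\nu_m(b))$ is within $2\eps_n$ of $\nu_n(\beta_\gamma(b_n))$ for large $n$. Thus $A$ is an invariant C*-algebra. It is separable because each $\nu_n$ has finite rank.

The sequence $(q(b_n))_n$ is bounded and Cauchy in the $2$-norm, so $q_\infty$ is well defined. It is clearly an equivariant $*$-homomorphism. Its range is weakly dense, since $\|q_\infty(\nu_n(\varsigma(x_i)))-x_i\|_2\le2\eps_n$ for $i\le n$.

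Let $\widetilde A\subseteq\ell^\infty(B)$ be the preimage of $A$. The quotient map $\widetilde A\to A$ is the point-norm limit of the maps $(a_j)_j\mapsto\nu_n(a_n)$. These are nuclear, because $\nu_n=\nu_{n+1}\circ\rho_n$. Hence $A$ is nuclear by Lemma~\ref{lem:image}.
\end{proof}

We also write $\tau$ for the trace $\tau\circ q_\infty$ on $A$.

\begin{proposition}\label{prop:regular}
The algebra $A$ is simple, $\tau$ is its only tracial state, and $A$ has strict comparison.
\end{proposition}

\begin{proof}
The elements $\widehat a$, for $a$ a test element, are dense among the positive matrices over $A$.

Let $c\in A$ be positive of norm one, and choose a test element $b$ with $\|\widehat b-c\|<1/4$. Then $\|b_n\|\ge\|\widehat b\|>3/4$ for all $n$. By (R1) and part~(4) of Proposition~\ref{prop:main}, we have $\|q(b_n)\|>1/2$ for large $n$. So $(b_n-\frac12)_+$ is full by Lemma~\ref{lem:comp}, and $(\widehat b-\frac12)_+$ is full in $A$ by (R2). Since $(\widehat b-\frac12)_+\precsim c$, the algebra $A$ is simple.

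Let $c,c'\in M_k(A)$ be positive with $d_\tau(c)<d_\tau(c')$. Let $\delta>0$ be rational and so small that $d_\tau(c)<d_\tau((c'-4\delta)_+)$. Choose test elements $a$ and $b$ with $\|\widehat a-c\|<\delta$ and $\|\widehat b-c'\|<\delta$. The spectral distributions of $q(a_n)$ and $q(b_n)$ converge weakly to those of $\widehat a$ and $\widehat b$. Therefore
\begin{align*}
\limsup_nd_\tau\big((q(a_n)-2\delta)_+\big)&\le d_\tau\big((\widehat a-\delta)_+\big)\le d_\tau(c)\\
&<d_\tau\big((c'-4\delta)_+\big)\le d_\tau\big((\widehat b-2\delta)_+\big)\le\liminf_nd_\tau\big((q(b_n)-2\delta)_+\big).
\end{align*}
Lemma~\ref{lem:comp} and (R2) now give
\[
(c-3\delta)_+\precsim(\widehat a-2\delta)_+\precsim(\widehat b-2\delta)_+\precsim c'.
\]
Letting $\delta\to0$, we obtain $c\precsim c'$.

Finally, let $\tau'$ be a tracial state on $A$. Comparing multiples of a positive element $c$ with multiples of $1$ shows that $d_{\tau'}(c)\le d_\tau(c)$. Integrating this inequality for $(c-t)_+$ over $t\geq 0$ gives $\tau'\le\tau$, and so $\tau'=\tau$.
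\end{proof}

\begin{proposition}\label{prop:K}
The algebra $A$ satisfies the UCT, $K_1(A)=0$, and $(K_0(A),[1])\cong(\Gamma,1)$.
\end{proposition}

\begin{proof}
Let $\mathsf p$ be a rational polynomial in the generators. For large $n$, its norm in $S_n$ is at least $\|\mathsf p(z^{(n)})\|$, and it exceeds that number by at most the tolerance of $S_n$. These tolerances tend to zero. The algebra $\Sigma A$ embeds in $\ell^\infty(\Sigma B)/c_0(\Sigma B)$, and it is generated there by the classes of the entries of $(z^{(n)})_n$. It follows that $\varinjlim S_n\cong\Sigma A$.

By (R3), the shape system $(S_n)_n$ is intertwined up to homotopy with the shape system $(N_n)_n$, whose connecting maps are $N_n\to S_{n+1}\to N_{n+1}$. By Dadarlat's theorem, $\Sigma A$ is $E$-equivalent to $\varinjlim N_n$. Both algebras are nuclear, so they are $KK$-equivalent. Hence $A$ satisfies the UCT and $K_1(A)=0$. Moreover, $K_0(A)$ is the inductive limit of the groups $K_1(N_n)\cong\mathbb{Z}$.

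Let $m_n\in\mathbb{Z}$ be the image of $\epsilon$ in $K_1(N_n)$. The map $K_1(N_n)\to K_1(\Sigma B_C)\cong\Gamma$ sends $m_n$ to $1$. So $m_n\ne0$ and $1/m_n\in\Gamma$. The connecting maps send $m_n$ to $m_{n+1}$, and these elements represent $[1]$. Thus
\[
(K_0(A),[1])\cong\Big(\bigcup_n\tfrac1{m_n}\mathbb{Z},\,1\Big).
\]
This group is contained in $\Gamma$, and the divisibility requirement in (R3) shows that it is all of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Carry out the construction with $(\Gamma,1)\cong(K_0(D),[1])$. Since $A$ is simple, $q_\infty$ is injective. So $A$ is identified with a weakly dense, $\alpha$-invariant subalgebra of $R$; in particular, it is infinite dimensional.

The algebra $A$ is separable, unital, simple and nuclear, with a unique trace and strict comparison. It is therefore $\cZ$-stable by \cite{MS}. Separable, unital, simple, nuclear, $\cZ$-stable C*-algebras satisfying the UCT are classified by $K$-theory with the class of the unit, the trace simplex, and the pairing between them \cite{CGSTW}. (This theorem is the work of many authors, and we refer to \cite{CGSTW} for its history.) By Proposition~\ref{prop:K}, these data agree for $A$ and $D$, the pairing being determined by $\tau([1])=1$. Hence $A\cong D$.

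Transporting $\alpha|_A$ to $D$ gives an action whose weak extension is conjugate to $\alpha$, and which is therefore strongly outer.
\end{proof}

\section{Consequences, and the role of outerness}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Since $D$ has a unique trace, a cocycle conjugacy between actions on $D$ extends to the weak closure. For (1), apply Theorem~\ref{thm:A} to the uncountable family of pairwise non-cocycle conjugate outer actions on $R$ given by \cite[Theorem~B]{BV}. For (2), apply it to the outer actions of \cite[Theorem~C]{GL1}.
\end{proof}

The next example shows that some assumption on $\alpha$ is needed in Theorem~\ref{thm:A}, even if one asks for much less.

\begin{proposition}\label{prop:inner}
There is an action of a countable group on $R$, by inner automorphisms, that leaves no weakly dense, simple, unital, exact C*-subalgebra invariant.
\end{proposition}

\begin{proof}
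The full group C*-algebra $C^*(\mathbb{F}_2)$ is residually finite dimensional and is not exact \cite{BO}. It therefore embeds unitally in a product of matrix algebras, and hence in $R$. Let $\Lambda$ be a countable norm-dense subgroup of the identity component of its unitary group, acting on $R$ by conjugation.

Let $A\subseteq R$ be weakly dense, simple, unital and invariant, and let $x\in C^*(\mathbb{F}_2)$ be selfadjoint. By norm density, $e^{itx}$ normalizes $A$ for all $t\in\mathbb{R}$. So $[x,\cdot\,]$ is a derivation of $A$. By Sakai's theorem \cite{Sak}, it is implemented by some $a\in A$, and then $x-a\in A'\cap R=\mathbb{C}$. Thus $A$ contains $C^*(\mathbb{F}_2)$, and $A$ is not exact.
\end{proof}

We end by noting what our method does not give. The model in Theorem~\ref{thm:A} depends on many choices, and we do not know whether they can be made so that cocycle conjugate actions on $R$ receive cocycle conjugate models. In particular, Corollary~\ref{cor:B} says nothing about the Borel complexity assertion in \cite[Conjecture~A]{GL1}.

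\end{document}
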